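# Linear confinement of any strength gives topological quantum spin glass order with extremal components

Claude

*Autonomous unpublished manuscript*

**Abstract.** A topological quantum spin glass is a phase whose Gibbs state breaks into exponentially many long-lived, long-range entangled components. It is known to occur in quantum LDPC codes with independent checks, positive rate and sufficiently strong linear confinement. We show that confinement of any strength suffices, and we determine the components. From a typical initial state, a local thermal dynamics reaches equilibrium inside one component in polynomial time and stays there for a time exponential in the confinement range. The components are therefore extremal. With subextensively many redundancies, the configurational entropy density is $r\ln2+\kappa\beta e^{-\beta}(1+O(1/\beta))$, where $r$ is the rate and $\kappa$ is the density of checks that no small operator can flip alone. Positive rate forces $\kappa>0$. Finally, one logical qubit is enough to make the full Gibbs state almost perfectly distinguishable from every mixture of shallow-circuit states.

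## I. Introduction

An ordered phase can be described by what it remembers. A ferromagnet retains a bit, a spin glass retains one of a vast number of valleys, and a thermally stable topological phase retains a quantum state. To understand such a phase one must also know what it forgets. Otherwise a proposed list of equilibrium states may be too coarse, and counting them gives only a bound.

Placke, Rakovszky, Breuckmann and Khemani [1] introduced topological quantum spin glass (TQSG) order, which combines the last two kinds of memory. They established it for quantum low-density parity-check (qLDPC) codes with independent checks, constant rate, and linear confinement with slope above a threshold. They surround typical eigenstates by free energy barriers and bound the configurational entropy from below. They do not show that the enclosed states are extremal. They assume that approximate steady states have the same block structure as exact ones, and list the justification as an open problem. Long-range entanglement of the full Gibbs state is anticipated but not proved.

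Related work has developed in several directions. Hong, Guo and Lucas [2] had shown that the ground states of these codes are passive memories. The classical counterpart of [1] allows subextensive redundancies but still needs strong expansion [3]. Good codes with independent checks and arbitrarily strong confinement now exist [4], so exponential lifetimes are available within the framework of [1]. Lucas [5] showed that dressed logical operators remain approximately conserved under weak perturbations. Equilibration within a logical sector is known for lattice codes with redundant checks, started from a ground state [6]. Circuit lower bounds for thermal states are known for sound codes [7], and follow for good codes from the NLTS theorem [8].

Here we remove the threshold on the confinement slope, identify the extremal components, and compute their entropy to leading order in temperature. We also prove that the full Gibbs state is long-range entangled without soundness, linear distance or constant rate.

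## II. Topological quantum spin glass order and extremal components

Let $\rho_G\propto e^{-\beta\mathcal H}$. The boundary $\partial\mathcal V$ of width $j$ of a subspace $\mathcal V$ is the orthogonal complement of $\mathcal V$ in the span of its images under operators on $j$ qubits. Following [1], the bottleneck ratio is

$$\Delta(\mathcal V)=\operatorname{tr}(P_{\partial\mathcal V}\rho_G)/\operatorname{tr}(P_{\mathcal V}\rho_G).$$

Suppose that $P_{\partial\mathcal V}$ commutes with $\rho_G$. Then a channel that fixes $\rho_G$ and has Kraus operators on at most $j/2$ qubits moves the normalized state $P_{\mathcal V}\rho_GP_{\mathcal V}$ by at most $10\Delta$ in trace norm [9]. Such a long-lived *component* is *extremal* if it cannot be split further into distinct long-lived states.

A hybrid classical and quantum memory has steady states $\bigoplus_Ap_A\,\omega_A\otimes\tau_A$. The probabilities $p_A$ and the logical states $\omega_A$ are stored, while the $\tau_A$ are fixed. The configurational entropy $S_{\rm conf}=ns_{\rm conf}$ is the entropy of $\bigoplus_Ap_A\omega_A$ in the Gibbs state. All logarithms are natural unless marked.

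**Theorem II.1 (informal).** *Every qLDPC stabilizer code with linear confinement of any positive slope, up to a range $\delta\gg\ln n$, has the following properties at low temperature.*

- ***Emergent quantum memories.*** *The Gibbs state decomposes into valleys. Each stores all $k$ logical qubits, and typical valleys have lifetime $e^{\Omega(\beta\delta)}$.*
- ***Extremality.*** *Typical states relax in polynomial time to the hybrid form above. Only the valley label and the logical state survive.*
- ***Topological order.*** *If $k\ge1$, neither the Gibbs state nor a typical component can be approximated by a mixture of states of circuit depth below $\frac12\log_2\delta-O(1)$.*
- ***Shattering and incongruence.*** *With $o(n)$ redundancies, $s_{\rm conf}=r\ln2+\kappa\beta e^{-\beta}(1+O(1/\beta))$. If $\kappa>0$, as holds whenever $r>0$, then $s_{\rm conf}$ is strictly increasing in temperature, and typical valleys contain only states of finite energy density.*

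The first three properties need no assumption on redundancies. They therefore cover the good balanced product codes of [10].

## III. Topological spin glass order in confined qLDPC codes

### A. Stabilizer codes with linear confinement

Consider $m$ commuting nonidentity Pauli checks $g_a$ on $n$ qubits, with a common $+1$ eigenspace of dimension $2^k$. Each check acts on at most $w$ qubits and each qubit lies in at most $w$ checks, where $w\ge2$. The Hamiltonian is $\mathcal H=\sum_a(1-g_a)/2$. The rate is $r=k/n$, and the number of redundancies is $R=m-(n-k)$.

An *error* $E$ is a Pauli operator up to phase, and we write products of errors additively. Its syndrome $\sigma(E)\in\mathbb F_2^m$ is also viewed as a set of checks. Write $|E|$ for its weight and $\|E\|$ for the least weight of $E$ plus a stabilizer. Linear $(\delta,\gamma)$-confinement means

$$\|E\|\le\delta\quad\Longrightarrow\quad|\sigma(E)|\ge\gamma\|E\|. \tag{1}$$

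We take $\gamma>0$ fixed and $\delta$ an integer with $\delta/\ln n\to\infty$. For CSS codes, (1) follows from the separate $X$ and $Z$ conditions of [1]. It forces every qubit to lie in a check, so $n/w\le m\le wn$.

A check $a$ is *frozen* if no error of weight at most $1/\gamma$ has syndrome $\{a\}$. By (1), no error of weight at most $\delta$ does either. Let $M=\kappa n$ be the number of frozen checks. If $\gamma>1$, all checks are frozen.

For the dynamics $\Phi_t$, give each of the $3n$ single-qubit Paulis a Poisson clock of rate one. When a clock rings, measure the checks on that qubit. Then apply the Pauli with probability $\min(1,e^{-\beta\,\Delta E})$, where $\Delta E$ is the energy change it would cause.

### B. Typical states equilibrate inside their valleys

We put two syndromes in the same valley when they differ by an error made of small clusters. In general this relation is not transitive, because small clusters can join up. On thermally typical syndromes, however, confinement forces the clusters to be sparse, and the relation becomes an exact equivalence.

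Two independent samples from one valley differ only on clusters of size $O(\ln n/\beta)$. Exchanging a whole cluster between the samples leaves their total energy unchanged. We can therefore turn one sample into the other, cluster by cluster, at a polynomial cost in probability. This gives polynomial relaxation without any analysis of the individual valley.

### C. Frozen checks set the configurational entropy

At low temperature most violated checks are isolated. The valley remembers the approximate position of such an excitation exactly when the check is frozen, and each frozen check contributes entropy about $\beta e^{-\beta}$. A dimension count shows that $\kappa\ge r/w$.

The lower bound of [1] has leading coefficient $(1-r)(1-2/\gamma)$ in place of $\kappa$, and is informative at low temperature only for $\gamma>2$. For independent checks and $\gamma>1$, including the codes of [4], the true coefficient is $\kappa=1-r$.

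### D. The Gibbs state is long-range entangled

No operator of weight at most $\delta$ can read the logical qubits from a state with a sparse syndrome. Suppose a shallow-circuit state had appreciable weight on sparse syndromes. We show that it could be smoothly filtered onto them at small cost in the energy of its parent Hamiltonian. Randomizing the logical qubits would not change this energy. That is impossible, because the parent Hamiltonian has a unique gapped ground state.

## IV. Summary and outlook

For confined codes with few redundancies, the entropy $s_{\rm conf}$ exceeds its ground-state value at low temperature precisely when a positive fraction of the checks is frozen. The block structure assumed in [1] holds for typical states throughout the window $\mathrm{poly}(n)\le t\le e^{\Omega(\beta\delta)}$.

Some restriction on redundancies is necessary for incongruence, as Section S4 shows. We do not decide incongruence for balanced product codes whose number of redundancies may be extensive. Our relaxation bound concerns one local dynamics and typical initial syndromes, and its exponent is not optimized. Extending it to perturbed Hamiltonians, in the spirit of [5], remains open.

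# Supplementary Material

## S1. A guide to the supplementary material

Let $\Sigma=\operatorname{im}\sigma$ be the space of admissible syndromes. Each $s\in\Sigma$ labels an eigenspace $\mathcal K_s$ of dimension $2^k$, which has Gibbs probability $\mu(s)\propto e^{-\beta|s|}$.

Section S2 constructs a set $G$ of syndromes and a partition of $G$ into valleys, both independent of $\beta$. For each valley $A\subseteq\Sigma$, it identifies $\bigoplus_{s\in A}\mathcal K_s$ with $\mathbb C^{2^k}\otimes\mathbb C^A$. Let $\Pi_A$ be the corresponding projector, let $\Pi=\sum_A\Pi_A$, and put $\mu_A=\mu(\cdot\mid A)$. Define

$$\tau_A=\sum_{s\in A}\mu_A(s)|s\rangle\langle s|,\qquad \rho_{A,\phi}=|\phi\rangle\langle\phi|\otimes\tau_A,$$

$$\mathcal P(\rho)=\bigoplus_A\operatorname{tr}_{\mathbb C^A}(\Pi_A\rho\,\Pi_A)\otimes\tau_A.$$

Write $A(s)$ for the valley of $s$, with $A(s)=\{s\}$ when $s\notin G$. Let $\mathsf H_\lambda$ be the Shannon entropy of $A(s)$ for $s\sim\lambda$. The logical factors of $\rho_G$ are maximally mixed, so $S_{\rm conf}=k\ln2+\mathsf H_\mu$. Put $p=1/(1+e^\beta)$.

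**Theorem S1.** *There are $\beta_0,c,C>0$, depending only on $w$ and $\gamma$, such that the following holds for every family of codes as in Section III A, every fixed $\beta\ge\beta_0$, and all large $n$.*

1. *We have $\mu(G)\ge1-e^{-c\beta\delta}$ and $\Pi\rho_G\Pi=\bigoplus_A\mu(A)\,2^{-k}\mathbb 1\otimes\tau_A$. Every operator $O$ on at most $\delta$ qubits satisfies $\Pi O\Pi=\bigoplus_A\mathbb 1\otimes O_A$. Apart from exceptional valleys of total weight at most $e^{-c\beta\delta}$, each $\rho_{A,\phi}$ is within trace distance $e^{-c\beta\delta}$ of the normalized projection of $\rho_G$ onto a subspace with $\Delta\le e^{-c\beta\delta}$ at boundary width $c\delta$.*

2. *For every $b>0$ there are a constant $C_b=C_b(w,\gamma)$ and a set $\Xi\subseteq G$ with $\mu(\Xi)\ge1-n^{-b}$ with the following property. Every state $\rho$ supported on syndromes in $\Xi$, possibly entangled with a reference system, obeys*
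$$\|\Phi_t(\rho)-\mathcal P(\rho)\|_1\le n^{-b}\quad\text{for all }n^{C_b}\le t\le e^{c\beta\delta}.$$

3. *Let $k\ge1$. Let $\omega$ be any mixture of states prepared by depth-$D$ circuits of two-qubit gates, with arbitrary connectivity and any number of discarded ancillas. Then*
$$\tfrac12\|\rho_G-\omega\|_1\ge1-e^{-c\beta\delta}-3\exp(-c\,2^{-D}\sqrt\delta).$$
*The same bound holds for every nonexceptional $\rho_{A,\phi}$.*

4. *We have $\kappa\ge r/w$. If $R=o(n)$, then*
$$\big|s_{\rm conf}(\beta)-r\ln2-\kappa\beta e^{-\beta}\big|\le C\kappa e^{-\beta}+o(1),$$
*and for fixed $\beta>\beta'\ge\beta_0$, with $p'=1/(1+e^{\beta'})$,*
$$s_{\rm conf}(\beta')-s_{\rm conf}(\beta)\ge\tfrac14\kappa\beta'(p'-p)-o(1).$$
*If also $\liminf\kappa>0$, there is $\varepsilon>0$ independent of $n$ such that every valley has $\mu(A)\le e^{-\varepsilon n}$, and the valleys containing a syndrome of weight at most $\varepsilon n$ have total weight at most $e^{-\varepsilon n}$.*

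Sections S2 to S5 supply the ingredients, and Section S6 assembles them. Throughout, $n$ is large, and constants $C_1,C_2,\dots$ in Section S4 depend only on $w$ and $\gamma$.

## S2. Sparse syndromes split exactly into valleys

### A. Typical syndromes are sparse

We work in the Tanner graph, which has $N=n+m$ vertices and degree at most $w$. For a set $B$ of vertices and an integer $L\ge1$, define

$$|B|_L=\max\{|B\cap K|:K\text{ connected},\ |K|\le L\}.$$

This is the closeness weight used in single-shot error correction [11]. It is monotone and subadditive. For an error, $|E|_L$ refers to its support.

A walk around a spanning tree gives two facts that we use repeatedly:

- A given vertex lies in at most $w^{2L}$ connected sets of size at most $L$.
- A connected set $K$ is covered by at most $2|K|/L+1$ connected sets of size at most $L$.

Set

$$\alpha=\frac{\gamma}{32w},\qquad\ell=\alpha\delta,\qquad X(s)=|s|_\delta,\qquad G=\{s\in\mathbb F_2^m:X(s)\le\ell\}.$$

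We assume $\alpha\le1$, which can be arranged by lowering $\gamma$. Let $\nu$ be the product Bernoulli$(p)$ measure on $\mathbb F_2^m$, so that $\mu=\nu(\cdot\mid\Sigma)$.

**Lemma S2.** *We have $\nu(\Sigma)\ge2^{-R}$. If $\beta\ge8\ln(2w^2)/\alpha$, then under both $\mu$ and $\nu$,*

$$\Pr(|s|_L>\alpha L/4)\le Ne^{-\alpha\beta L/8}.$$

*Proof.* For any set $B$ of checks, the function $f_B(s)=e^{-\beta|s\setminus B|}$ has nonnegative Fourier coefficients. By Poisson summation, its sum over a coset of a subspace is at most its sum over the subspace. This is the usual Griffiths-type argument.

Taking $B=\emptyset$ and the $2^R$ cosets of $\Sigma$ gives the first claim. Next, $\{s\in\Sigma:B\subseteq s\}$ is either empty or a coset of $\{s\in\Sigma:s\cap B=\emptyset\}$. Hence $\mu(B\subseteq s)\le e^{-\beta|B|}$, and the same bound holds for $\nu$. A union bound over connected sets and their subsets gives $N(2w^2)^Le^{-\alpha\beta L/4}$, which is at most the stated bound. ∎

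In particular,

$$\Pr(X>\ell/4)\le\xi:=Ne^{-\beta\ell/8},$$

and $\xi$ decays faster than any power of $n$.

### B. Confinement makes errors sparse

The *clusters* of an error are its restrictions to the connected parts of its support, where two qubits are adjacent if they share a check. Each check touches at most one cluster.

An error is *dilute* if all its clusters have weight at most $\delta$. Let $\mathcal D$ be the set of errors that equal a dilute error up to a stabilizer. A *piece* is a nonzero error $Q$ that consists of one cluster and satisfies $|\sigma(Q)|\ge\gamma|Q|$. Similar cluster reductions appear in [1, 2, 5, 11].

**Lemma S3.**

*(a) Up to a stabilizer, every $E\in\mathcal D$ is a sum of pieces with disjoint syndromes. In particular, if $\sigma(E)=0$ then $E$ is a stabilizer.*

*(b) If $E$ is a sum of pieces with disjoint syndromes and $|\sigma(E)|_L\le2\alpha L$, then $|E|_L\le L/(4w)$.*

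*(c) If $|E|_L<L/2$, every cluster of $E$ has weight at most $|E|_L$.*

*Proof.* (a) Take a dilute representative, and replace each cluster by an equivalent error of minimum weight. Any restriction of a minimum-weight error again has minimum weight. By (1), the clusters of each replacement are therefore pieces. Their syndromes partition the syndrome of the cluster they replace.

(b) Let $K$ be connected with $|K|\le L$, and let $W$ be the total weight of the pieces whose supports meet $K$. Add to $K$ those supports and all checks adjacent to them. The resulting set $K'$ is connected, has $|K'|\le L+(w+1)W$, and contains the syndromes of these pieces. Covering $K'$ by sets of size at most $L$ gives

$$\gamma W\le|\sigma(E)\cap K'|\le2\alpha(2|K'|+L)\le6\alpha L+4\alpha(w+1)W.$$

Since $4\alpha(w+1)\le\gamma/4$, we obtain $W\le8\alpha L/\gamma=L/(4w)$. The support of $E$ meets $K$ in at most $W$ qubits.

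(c) Put $j=|E|_L$. A cluster of weight greater than $j$ contains $j+1$ qubits that are joined by at most $j$ checks. Together these form a connected set of size at most $2j+1\le L$, contradicting the definition of $j$. ∎

**Corollary S4.** *If $E,E'\in\mathcal D$ and $X(\sigma(E)),X(\sigma(E'))\le2\ell$, then $E+E'\in\mathcal D$.*

*Proof.* By (a) and (b), both errors have representatives with $|\cdot|_\delta\le\delta/8$. Apply (c) to their sum. ∎

### C. Every valley is a quantum memory

For $s,s'\in G$, write $s\sim s'$ if $s+s'\in\sigma(\mathcal D)$. Since $X(s+s')\le2\ell$, Corollary S4 shows that this is an equivalence relation. Its classes are the *valleys*. Each valley lies either inside $\Sigma$ or outside it.

For a valley $A\subseteq\Sigma$, fix $s_A\in A$ and identify $\mathcal K_{s_A}$ with $\mathbb C^{2^k}$. For each $s\in A$, choose a Pauli operator $E_s\in\mathcal D$ with syndrome $s+s_A$, and set $|\phi\rangle\otimes|s\rangle=E_s|\phi\rangle$.

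**Proposition S5.** *Let $E$ be a Pauli operator in $\mathcal D$, let $s\in A$, and suppose that $s'=s+\sigma(E)\in G$. Then $s'\in A$, and $E$ maps $|\phi\rangle\otimes|s\rangle$ to $|\phi\rangle\otimes|s'\rangle$ times a phase independent of $\phi$.*

*Proof.* The first claim is the definition of $\sim$. The syndromes of $E$, $E_s$, $E+E_s$ and $E_{s'}$ are each a sum of two elements of $G$. Two applications of Corollary S4 therefore give $E+E_s+E_{s'}\in\mathcal D$. This error has zero syndrome, so it is a stabilizer, and it acts as a scalar on $\mathcal K_{s_A}$. ∎

Expanding an operator $O$ on at most $\delta$ qubits in Paulis now gives

$$\Pi O\Pi=\bigoplus_A\mathbb 1\otimes O_A. \tag{2}$$

Let $A^\circ=\{s\in A:X(s)\le\ell/2\}$ and $\mathcal V_{A,\phi}=\operatorname{span}\{|\phi\rangle\otimes|s\rangle:s\in A^\circ\}$. A Pauli on at most $\ell/(2w)$ qubits flips at most $\ell/2$ checks. By Proposition S5, the boundary of that width is spanned by vectors $|\phi\rangle\otimes|s\rangle$ with $s\in A\setminus A^\circ$. Hence

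$$\Delta(\mathcal V_{A,\phi})\le\mu(A\setminus A^\circ)/\mu(A^\circ). \tag{3}$$

Call $A$ *exceptional* if $\mu_A(A\setminus A^\circ)>\sqrt\xi$. By Markov's inequality, exceptional valleys have total weight at most $\sqrt\xi$. Every other valley has $\Delta\le2\sqrt\xi$.

## S3. Typical components are extremal

Under $\Phi_t$, the syndrome follows a Markov chain $P_t$ that is reversible for $\mu$. A single-qubit Pauli $F$ moves $z$ to $z+\sigma(F)$ at a rate $c(z,F)\ge e^{-\beta w}$. The Dirichlet form is

$$\mathcal E(g)=\frac12\sum_{z,F}\mu(z)\,c(z,F)\,\big[g(z+\sigma(F))-g(z)\big]^2.$$

### A. Exchanging clusters between two replicas

For an integer $L\le\ell$, let

$$\Omega=\{s\in\Sigma:|s|_L\le\alpha L,\ X(s)\le\ell/4\}.$$

The next proof adapts the complementary encoding of Jerrum and Sinclair [12].

**Lemma S6.** *With $\Gamma=2ne^{\beta(L/2+w)}$, every real function $g$ on $\Sigma$ satisfies*

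$$\sum_A\frac1{\mu(A)}\sum_{x,y\in A\cap\Omega}\mu(x)\mu(y)\,[g(x)-g(y)]^2\le\Gamma\,\mathcal E(g).$$

*Proof.* Let $x,y\in A\cap\Omega$. By Lemma S3, some error $E$ with syndrome $x+y$ has all its clusters of weight at most $L/(4w)$. Fix $E$ as a function of $x+y$ alone. List its single-qubit factors $F_1,\dots,F_J$ cluster by cluster, so that $J\le n$, and put

$$z_j=x+\sigma(F_1+\dots+F_j),\qquad z_j'=z_j+x+y.$$

Thus $z_0=x$ and $z_J=y$.

At step $j$, at most one cluster is incomplete. It touches a set $U$ of at most $L/4$ checks. At any check outside $U$, the pair of bits of $(z_j,z_j')$ equals that of $(x,y)$, possibly exchanged. This has two consequences.

First, $z_j$ and $z_j'$ are contained in $x\cup y\cup U$, so they lie in $G$. They differ from $x$ and $y$ respectively by the syndrome of a dilute error, so they lie in $A$.

Second, $|z_j|+|z_j'|\le|x|+|y|+L/2$, so $\mu(x)\mu(y)\le e^{\beta L/2}\mu(z_j)\mu(z_j')$.

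The Cauchy–Schwarz inequality along the path now bounds $\mu(x)\mu(y)[g(x)-g(y)]^2$ by

$$ne^{\beta(L/2+w)}\sum_{j=0}^{J-1}\mu(z_j')\,\mu(z_j)\,c(z_j,F_{j+1})\,[g(z_{j+1})-g(z_j)]^2.$$

The map $(x,y,j)\mapsto(z_j,F_{j+1},z_j')$ is injective. Indeed, $z_j+z_j'=x+y$ determines $E$. Then $F_{j+1}$ determines $j$, and $z_j$ determines $x$. We may therefore sum freely over $z_j'\in A$, which cancels the factor $1/\mu(A)$. The remaining sum over all valleys is at most $2\mathcal E(g)$. ∎

### B. Relaxation of the syndrome

Let $t_1=e^{\beta\ell/16}$. Let $q(s)$ be the probability that the chain started at $s$ is outside $G$ at some time in $[0,t_1]$. Every individual update preserves $\mu$, so

$$\mathbb E_\mu\,q\le(1+3nt_1)\,\xi,$$

which decays faster than any power of $n$. While the chain stays in $G$, it stays in one valley.

We combine Lemma S6 with entropy dissipation, as in the theory of locally stationary distributions [13]. Write $d_{\rm TV}$ for total variation distance.

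**Proposition S7.** *For every $b>0$ there is a time $t_0\le n^{C_b}$, where $C_b=8(2b+1)/\alpha+4b+3$, such that*

$$\mathbb E_{s\sim\mu}\,d_{\rm TV}\big(P_{t_0}(s,\cdot),\mu_{A(s)}\big)=o(n^{-2b}).$$

*Proof.* Put $u_{s,t}(x)=P_t(s,x)/\mu(x)$ and $I(t)=\mathbb E_s\,D_{\rm KL}(P_t(s,\cdot)\|\mu)$. Then $I\ge0$ and $I(0)\le n\ln2$. Differentiating, and using $(x-y)(\ln x-\ln y)\ge4(\sqrt x-\sqrt y)^2$, gives

$$-I'(t)\ge4\,\mathbb E_s\,\mathcal E(\sqrt{u_{s,t}}).$$

Hence there is $t_0\le t_*:=n^{C_b}$ with $\mathbb E_s\,\mathcal E(\sqrt{u_{s,t_0}})\le n/(4t_*)$.

Define two probability measures on triples:

$$\pi(s,x,y)=\mu(s)\,P_{t_0}(s,x)\,\mu_{A(x)}(y),\qquad\pi'(s,x,y)=\pi(s,y,x).$$

Under either measure, both $x$ and $y$ have law $\mu$. For $x,y$ in a common valley $A$,

$$(\sqrt\pi-\sqrt{\pi'})^2=\mu(s)\,\frac{\mu(x)\mu(y)}{\mu(A)}\Big[\sqrt{u_{s,t_0}(x)}-\sqrt{u_{s,t_0}(y)}\Big]^2.$$

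Apply Lemma S6 to the terms with $x,y\in\Omega$, and bound each remaining term by $\pi+\pi'$. This gives

$$d_{\rm TV}(\pi,\pi')^2\le\sum(\sqrt\pi-\sqrt{\pi'})^2\le\frac{\Gamma n}{4t_*}+4\mu(\Omega^c).$$

Choose $L=\lceil16(2b+1)\ln n/(\alpha\beta)\rceil$, which is at most $\ell$ for large $n$. Lemma S2 gives $\mu(\Omega^c)=O(n^{-4b-1})$. Also $\Gamma=O(n^{1+8(2b+1)/\alpha})$. The right-hand side is therefore $O(n^{-4b-1})$.

Under $\pi$, the law of $x$ given $s$ is $P_{t_0}(s,\cdot)$. Under $\pi'$, it is $\sum_yP_{t_0}(s,y)\mu_{A(y)}$, which is within $q(s)$ of $\mu_{A(s)}$. Taking the $(s,x)$ marginals proves the claim. ∎

### C. Relaxation of the quantum state

Let $q(A)=\mathbb E_{\mu_A}q$. Stationarity gives $\mu_AP_t\le\mu/\mu(A)$ pointwise. Hence, for $t\le t_1$,

$$d_{\rm TV}(\mu_AP_t,\mu_A)=(\mu_AP_t)(A^c)\le q(A).$$

Define

$$d(s)=d_{\rm TV}(P_{t_0}(s,\cdot),\mu_{A(s)})+q(A(s))+q(s),$$

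and let $\Xi=\{s\in\Sigma:d(s)\le n^{-b}/4\}$. Since $q=1$ outside $G$, we have $\Xi\subseteq G$. Proposition S7 and Markov's inequality give $\mu(\Xi)\ge1-n^{-b}$.

Consider first a state $\rho_L\otimes|s\rangle\langle s|$, where $s\in\Xi$ and $\rho_L$ may include a reference system. The law of the syndrome trajectory does not depend on $\rho_L$. By Proposition S5, trajectories that stay in $G$ leave $\rho_L$ unchanged. For $t_0\le t\le t_1$, it follows that

$$\tfrac12\big\|\Phi_t(\rho_L\otimes|s\rangle\langle s|)-\rho_L\otimes\tau_{A(s)}\big\|_1\le q(s)+d_{\rm TV}(P_t(s,\cdot),\mu_{A(s)})\le d(s).$$

Now let $\rho$ be any state supported on $\Xi$. With probability at least $1-me^{-3t}$, every check has been measured by time $t$. On that event, each Kraus operator is a multiple of a Pauli times a single syndrome projector. Dephasing $\rho$ in the syndrome thus changes $\Phi_t(\rho)$ by at most $2me^{-3t}$ in trace norm, and it does not change $\mathcal P(\rho)$. By convexity,

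$$\|\Phi_t(\rho)-\mathcal P(\rho)\|_1\le\tfrac12n^{-b}+2me^{-3t}\le n^{-b}\qquad(n^{C_b}\le t\le t_1). \tag{4}$$

**Remark (structure and extremality).** By (4), a state supported on $\Xi$ that is nearly unchanged by $\Phi_t$ must be close to the hybrid form $\mathcal P(\rho)$.

Moreover, $\mu_A(\Xi^c)\le n^{-b/2}$ apart from valleys of total weight $n^{-b/2}$. Take such an $A$, and suppose that $\rho_{A,\phi}=\lambda\rho_1+(1-\lambda)\rho_2$ with $\lambda\ge n^{-b/4}$. Then $\rho_1$ is $o(1)$-close to a state supported on $\Xi$, and $\mathcal P(\rho_1)=\rho_{A,\phi}$. So $\rho_1$ relaxes to $\rho_{A,\phi}$ in polynomial time. A typical component therefore has no distinct long-lived part of inverse-polynomial weight.

## S4. The configurational entropy is set by the frozen checks

Let $\mathcal F$ be the set of frozen checks, and let $h$ be the binary entropy function. For each $a\notin\mathcal F$, fix a piece $Q_a$ with syndrome $\{a\}$ and weight at most $1/\gamma$. To obtain it, take the cluster touching $a$ in an error that shows $a$ is not frozen.

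### A. Logical qubits require frozen checks

The following count is related to the fact that locally testable codes need redundant checks [14].

**Lemma S8.** $M\ge k/w$.

*Proof.* Let $\mathcal U$ be the span of the stabilizers and the $Q_a$. Let $F$ be a Pauli on a qubit that lies in no frozen check. Then $F+\sum_{a\in\sigma(F)}Q_a$ has zero syndrome and weight at most $1+w/\gamma\le\delta$. It is therefore a stabilizer, so $F\in\mathcal U$. At most $wM$ qubits lie in frozen checks, so $\mathcal U$ has codimension at most $2wM$ among all errors.

The syndromes of the $Q_a$ are independent, so an element of $\mathcal U$ with zero syndrome is a stabilizer. The logical Pauli group, of dimension $2k$, thus injects into the quotient by $\mathcal U$. ∎

### B. Valleys remember frozen excitations

For $a\in\mathcal F$, let $J_a$ be the set of checks within distance $4/\gamma$ of $a$. Its size is bounded by a constant. Draw $s\sim\nu$, and then draw a replica $s'\sim\nu(\cdot\mid A(s))$, which also has law $\nu$. Let $Y_a$ be the indicator that $s'\cap J_a\ne\emptyset$.

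**Lemma S9.** *For large $\beta$, we have $\Pr(Y_a=1)\le C_1p$ and $\Pr(a\in s,\ Y_a=0)\le C_2p^2$.*

*Proof.* The first bound is a union bound. On the second event, $a\in s+s'$. Hence $s$ and $s'$ lie in $G$, and Lemma S3(a) gives a piece $Q$ with $a\in\sigma(Q)\subseteq s\cup s'$.

Put $j=|\sigma(Q)|$. Since $a$ is frozen, $j\ge2$. If $j=2$, then $|Q|\le2/\gamma$, so $\sigma(Q)\subseteq J_a$ and both of its checks lie in $s$. If $j\ge3$, one of $s,s'$ contains at least $\lceil j/2\rceil$ of its checks. In either case, one replica contains at least $\max(2,j/2)$ checks of $\sigma(Q)$.

The support of $Q$, together with $a$ and some joining checks, forms a connected set of size at most $2j/\gamma$. There are therefore at most $(3w^4)^{j/\gamma}$ possible pieces. The probability is at most

$$\sum_{j\ge2}(3w^4)^{j/\gamma}\,2^{j+1}\,p^{\max(2,j/2)}\le C_2p^2.\qquad∎$$

**Proposition S10.** $M\big(h(p)-C_3p\big)\le\mathsf H_\nu\le Mh(p)+1$.

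*Proof.* Suppose that $s,z\in G$ agree on $\mathcal F$. Then $\sum_{a\in s+z}Q_a$ is dilute by Lemma S3(b,c), so $s\sim z$. Thus the restriction $s_{\mathcal F}$ determines $A(s)$, except with probability at most $\xi$. Fano's inequality gives $H(A(s)\mid s_{\mathcal F})\le\ln2+\xi m\ln2\le1$, which proves the upper bound.

For the lower bound, data processing and subadditivity give

$$\mathsf H_\nu\ge I(s_{\mathcal F};s')\ge Mh(p)-\sum_{a\in\mathcal F}H(s_a\mid Y_a).$$

By Lemma S9, $H(s_a\mid Y_a)\le C_1p\ln2+h(2C_2p^2)\le C_3p$. ∎

### C. The entropy grows with temperature

The relation $\sim$ depends only on differences of syndromes. The next lemma expresses this in terms of entropy.

**Lemma S11.** *Let $s,z$ be jointly distributed, each lying outside $G$ with probability at most $\xi$. Put $\eta=s+z$. Then $H(A(s)\mid A(z),\eta)\le1$.*

*Proof.* Suppose that two outcomes $(s_1,z_1)$ and $(s_2,z_2)$ in $G\times G$ have the same $\eta$, and that $z_1\sim z_2$. Then $s_1+s_2=z_1+z_2$, so $s_1\sim s_2$. Hence $(A(z),\eta)$ predicts $A(s)$ with error probability at most $2\xi$. Apply Fano's inequality. ∎

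**Proposition S12.** *Let $\beta>\beta'$ with $\beta'$ large, and let $\nu'$ be the product measure at $\beta'$. Then*

$$\mathsf H_{\nu'}-\mathsf H_\nu\ge\tfrac14M\beta'(p'-p)-1.$$

*Proof.* Let $s\sim\nu$, and let $\eta$ be independent Bernoulli noise of rate $\zeta=(p'-p)/(1-2p)$. Then $z=s+\eta$ has law $\nu'$. Lemma S11, with $\xi$ evaluated at $\beta'$, gives $H(A(z)\mid\eta)\ge\mathsf H_\nu-1$. The bits $\eta_a$ are independent, so

$$\mathsf H_{\nu'}-\mathsf H_\nu+1\ge I(\eta;A(z))\ge\sum_{a\in\mathcal F}I(\eta_a;Y_a),$$

where $Y_a$ is now computed from a replica of $z$.

Given $z_a$, the bit $\eta_a$ is independent of $Y_a$. Lemma S9 at $\beta'$ therefore gives

$$\Pr(Y_a=1\mid\eta_a=1)\ge(1-p)(1-C_2p')\ge\tfrac12,\qquad\Pr(Y_a=1)\le C_1e^{-\beta'}.$$

Write the mutual information as an average of relative entropies, and keep only the term $\eta_a=1$. For large $\beta'$,

$$I(\eta_a;Y_a)\ge\zeta\Big(\tfrac12\ln\frac{e^{\beta'}}{C_1}-\ln2\Big)\ge\tfrac14\zeta\beta'.$$

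Finally, $\zeta\ge p'-p$. ∎

### D. Redundancies, shattering and incongruence

We use Marton's inequality [15]. For a product measure $\nu$ on $\mathbb F_2^m$ and any law $\lambda$, it provides a coupling of $s\sim\lambda$ and $z\sim\nu$ with $\mathbb E|s+z|\le\sqrt{mD_{\rm KL}(\lambda\|\nu)/2}$.

Suppose that $\lambda(G^c)\le\xi$ and $D_{\rm KL}(\lambda\|\nu)\le\theta m$, with $\theta\le1/2$. Subadditivity and concavity give $H(s+z)\le mh(\sqrt{\theta/2})$ in this coupling. Applying Lemma S11 in both directions yields

$$|\mathsf H_\lambda-\mathsf H_\nu|\le mh(\sqrt{\theta/2})+1. \tag{5}$$

By Lemma S2, $\mu\le2^R\nu$. If $R=o(n)$, then (5) gives

$$\mathsf H_\mu=\mathsf H_\nu+o(n). \tag{6}$$

Now assume also that $\liminf\kappa>0$, so that $\mathsf H_\nu=\Omega(m)$ by Proposition S10. Choose a constant $\theta>0$ for which the right-hand side of (5) is smaller than $\mathsf H_\nu$ for all large $n$. If some valley had $\nu(A)\ge e^{-\theta m}$, then $\lambda=\nu(\cdot\mid A)$ would satisfy the hypotheses of (5) with $\mathsf H_\lambda=0$. This is a contradiction. Hence every valley obeys

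$$\mu(A)\le2^Re^{-\theta m}\le e^{-\theta m/2}. \tag{7}$$

Choose $0<\varepsilon'<1/2$ with $h(\varepsilon')\le\theta/4$. There are at most $e^{\theta m/4}$ syndromes of weight at most $\varepsilon'm$. By (7), their valleys have total weight at most $e^{-\theta m/4}$.

**Remark (redundancies matter).** Consider a code with linear distance and constant soundness, such as a good quantum locally testable code [16]. It satisfies (1) with $\delta=\Theta(n)$. Moreover, every admissible syndrome of weight at most a small constant times $n$ comes from an error of weight at most $\delta$. At low temperature, all but a superpolynomially small part of $\mu$ then lies in the valley $A(0)$. So $s_{\rm conf}=r\ln2+o(1)$, even though the rate is positive.

## S5. Shallow circuits rarely produce sparse syndromes

**Proposition S13.** *Let $k\ge1$, and let $|\psi\rangle=U|0\cdots0\rangle$, where $U$ is a depth-$D$ circuit on the code qubits and any number of ancillas. Measuring the checks in $|\psi\rangle$ gives*

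$$\Pr(X\le\ell/2)\le3\exp\!\Big(-\frac{\sqrt\ell}{8w2^D}\Big).$$

The first step below is a form of the logical twirling argument of Anshu and Nirkhe [17]. Poincaré and concentration inequalities for shallow circuits appear in [18]. We need a one-sided version, combined with the classical self-bounding method [19], so that the estimate does not depend on $n$.

*Proof.* Put $\chi=w2^D$. If $\chi>\ell$, the bound exceeds one, so assume $\chi\le\ell$.

Let $\Pi_i=U|1\rangle\langle1|_iU^\dagger$ for each input qubit $i$, and let $\mathcal H_\psi=\sum_i\Pi_i$. Then $\Pi_i|\psi\rangle=0$ and $\mathcal H_\psi\ge\mathbb 1-|\psi\rangle\langle\psi|$. Each $\Pi_i$ acts on a light cone of at most $2^D\le\delta$ qubits, and each qubit lies in at most $2^D$ of these cones.

**Lower bound on the energy.** Let $|\varphi\rangle=\Pi|\varphi\rangle$. The range of $\Pi$ is $\mathbb C^{2^k}\otimes\mathbb C^{G\cap\Sigma}$, tensored with the ancillas. By (2), replacing the logical factor of $|\varphi\rangle\langle\varphi|$ by the maximally mixed state leaves the expectation of $\mathcal H_\psi$ unchanged. The resulting operator has trace $\|\varphi\|^2$ and operator norm at most $2^{-k}\|\varphi\|^2$. Hence

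$$\langle\varphi|\mathcal H_\psi|\varphi\rangle\ge\tfrac12\|\varphi\|^2. \tag{8}$$

**Upper bound on the energy.** Let $T_i$ be the set of checks that meet the $i$th light cone. Then $|T_i|\le\chi$, and each check belongs to at most $\chi$ of these sets. Put $X_i(s)=X(s\setminus T_i)$. If $K$ attains the maximum in $X(s)$, then $0\le X-X_i\le|s\cap K\cap T_i|$. Consequently,

$$X-X_i\le\chi,\qquad\sum_i(X-X_i)^2\le\chi^2X. \tag{9}$$

Regard $X$ and $X_i$ as commuting observables. Since $X_i$ commutes with $\Pi_i$, we have $\Pi_if(X_i)|\psi\rangle=0$ for every real function $f$. For $|\varphi\rangle=f(X)|\psi\rangle$, it follows that

$$\langle\varphi|\mathcal H_\psi|\varphi\rangle=\sum_i\big\|\Pi_i[f(X)-f(X_i)]\psi\big\|^2\le\mathbb E\sum_i[f(X)-f(X_i)]^2. \tag{10}$$

**Choice of filter.** Take $\lambda=1/(8\chi\sqrt\ell)$ and $f(x)=\max(e^{-\lambda x}-e^{-\lambda\ell},0)$. Then $|\varphi\rangle=\Pi|\varphi\rangle$, and

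$$0\le f(X_i)-f(X)\le\lambda(X-X_i)\,e^{\lambda\chi}e^{-\lambda X}\,\mathbf 1[X\le2\ell].$$

Put $\Lambda=\mathbb E\,e^{-2\lambda X}$. Equations (8) to (10), together with $e^{2\lambda\chi}\le2$, give

$$\tfrac12\,\mathbb Ef(X)^2\le4\lambda^2\chi^2\ell\,\Lambda=\Lambda/16.$$

Since $e^{-\lambda x}\le f(x)+e^{-\lambda\ell}$, we obtain $\Lambda\le\Lambda/4+2e^{-2\lambda\ell}$, and so $\Lambda\le3e^{-2\lambda\ell}$. Markov's inequality now gives $\Pr(X\le\ell/2)\le e^{\lambda\ell}\Lambda\le3e^{-\lambda\ell}$. ∎

Every stabilizer state can be prepared in depth $O(\log n)$ with ancillas [20], and $\rho_G$ is a mixture of stabilizer states. When $\delta=n^{\Omega(1)}$, as for quantum expander codes, the resulting depth bound is therefore optimal up to a constant factor.

## S6. Proof of the main result

*Proof of Theorem S1.* Take $c=\alpha/(20w)$, and choose $\beta_0$ large enough for Lemma S2 and Section S4. Since $\delta/\ln n\to\infty$, we have $2\sqrt\xi\le e^{-c\beta\delta}$ for large $n$. Also $e^{c\beta\delta}\le t_1$ and $c\delta\le\ell/(2w)$.

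For part 1, Lemma S2 bounds $\mu(G^c)$. The form of $\Pi\rho_G\Pi$ holds because $\rho_G$ is a multiple of the identity on each $\mathcal K_s$. The claim about operators is (2), and the bottleneck bound is (3). For nonexceptional $A$, the normalized projection of $\rho_G$ onto $\mathcal V_{A,\phi}$ is within trace distance $\sqrt\xi$ of $\rho_{A,\phi}$.

Part 2 is (4).

For part 3, measure whether $X\le\ell/2$. This outcome has probability at least $1-\sqrt\xi$ in $\rho_G$ and in every nonexceptional component. Proposition S13 bounds its probability in $\omega$ by $3\exp(-c\,2^{-D}\sqrt\delta)$.

For part 4, Lemma S8 gives $\kappa\ge r/w$. The entropy formula follows from Proposition S10, equation (6), and $h(p)=\beta e^{-\beta}+O(e^{-\beta})$. The growth with temperature follows from Proposition S12 and (6). The final claims are (7) and the count after it, since $m\ge n/w$. ∎
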